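\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}

\title[Distance-regular Cayley graphs with small valency]{A short classification of distance-regular Cayley graphs with small valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{05E30}
\keywords{Cayley graph; Distance-regular graph; Generalized polygon}

\begin{abstract}
Van Dam and Jazaeri decided which distance-regular graphs are Cayley graphs when the valency is at most $4$, when the valency is $5$ and the intersection array is one of the known ones, and when the girth is $3$ and the valency is $6$ or $7$. We give a short proof of this classification. It needs no computer search and no list of small groups. The obstructions come from commuting elements, from fixed points of involutions, and from one trace congruence.
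\end{abstract}

\maketitle

\section{Introduction}

It is not known in general which distance-regular graphs are Cayley graphs; see the survey \cite{DKT}. There are answers for special groups, such as the cyclic and dihedral groups (Miklavi\v{c} and Poto\v{c}nik \cite{MP1,MP2}), and for special graphs, such as those with least eigenvalue $-2$ and diameter at most three, where Abdollahi, van Dam, and Jazaeri \cite{ADJ} reduced the question to one on projective planes.

For small valency one can start from the lists of distance-regular graphs with valency $3$ \cite[Thm.~7.5.1]{BCN}, with valency $4$ \cite{BK}, and with girth $3$ and valency at most $7$ \cite{HNS}, and from the fifteen known intersection arrays with valency $5$. Van Dam and Jazaeri \cite{DJ} found all Cayley graphs on these lists. Most of the work lies in excluding $27$ arrays. For five of them, their proof searches through groups with {\sf GAP}. For others it uses the list of groups of order $36$, the subgroups of $PGL(2,7)$, and the classifications of the Cayley graphs among Kneser graphs and fullerenes.

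We start from the same lists and prove the same classification without any of these tools. The main difference is that we never determine the structure of a putative regular group. It is enough to find in it an abelian subgroup of index at most $2$, a central element, or a suitable subgroup of prime power order, and Sylow's theorems supply these. In particular, the three line graphs of valency $6$ that come from generalized polygons are excluded together, by counting the fixed lines of a single involution (Proposition \ref{flags}). Two more computer searches are replaced by an observation on centers (Proposition \ref{center}), and the Sylvester graph is excluded by a subgroup of order $4$ (Proposition \ref{sylvester}). Several of the easier steps, and the constructions, are known. We credit them where they occur and include their proofs.

Section \ref{sec:pre} contains three elementary lemmas, and Section \ref{sec:fam} deals with the graphs that belong to families. The remaining graphs are treated by valency in Sections \ref{sec:3}--\ref{sec:67}. The classification consists of Theorems \ref{thm3}, \ref{thm4}, \ref{thm5}, and \ref{thm67}, which close these sections.

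\section{Preliminaries}\label{sec:pre}

We follow \cite{BCN} for distance-regular graphs, their intersection arrays $\{b_0,\dots,b_{d-1};c_1,\dots,c_d\}$, and the names and spectra of particular graphs. We write $A$ for the adjacency matrix, $A_i$ for the distance-$i$ matrix, and $L(\G)$ for the line graph of $\G$. For $S=S^{-1}\subseteq G\setminus\{e\}$, the Cayley graph $\Cay(G,S)$ has the group $G$ as vertex set, with $x\sim sx$ for $s\in S$. A graph is a Cayley graph over $G$ precisely when $G$ acts on it regularly. In that case no element other than $e$ fixes a vertex.

The first three columns of Tables \ref{t3}--\ref{t67} reproduce the lists mentioned above, as collected in \cite{DJ}. We take as known that the lists in Tables \ref{t3}, \ref{t4}, and \ref{t67} are complete, and that a distance-regular graph with a listed array is one of the graphs named next to it. The symbols $GQ(q,q)$ and $GH(q,q)$ stand for \emph{any} generalized quadrangle or hexagon of order $(q,q)$, or its point graph, and $IG$ denotes an incidence graph.

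\subsection{Halved graphs and line graphs}

\begin{lem}\label{halves}
Let $\Delta$ be a connected regular bipartite graph with valency at least $3$.
\begin{enumerate}
\item[(i)] If $\Delta$ is a Cayley graph, then some group of automorphisms acts regularly on each of the two color classes.
\item[(ii)] If $L(\Delta)$ is a Cayley graph over $G$, then a subgroup $H$ of index at most $2$ in $G$ acts on $\Delta$, transitively on each color class, and no element of $H\setminus\{e\}$ fixes an edge.
\end{enumerate}
\end{lem}

\begin{proof}
In (ii), the vertices of $\Delta$ correspond to the maximal cliques of $L(\Delta)$, so $G$ acts on $\Delta$, regularly on the edges. Thus $G$ is either vertex-transitive or has the color classes as its orbits. In both (i) and (ii), take the subgroup that preserves the color classes.
\end{proof}

\subsection{Commuting elements and short cycles}

Part (i) of the next lemma is \cite[Lemma 2.2]{DJ}.

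\begin{lem}\label{commute}
Let $\G=\Cay(G,S)$ be connected, with valency $k\geq3$.
\begin{enumerate}
\item[(i)] If $G$ is abelian, then $\G$ contains a $4$-cycle.
\item[(ii)] If $G$ has an abelian subgroup $N$ of index $2$ and $\G$ has girth at least $7$, then $k-2$ is an eigenvalue of $\G$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $a,b\in S$ with $b\neq a^{\pm1}$, the vertices $e,a,ab,b$ form a $4$-cycle.

(ii) Suppose that $a,b,c\in S$ are distinct and $b,c\notin N$. If $a\in N$, then $abc^{-1}=bc^{-1}a$. If $a\notin N$, then $ab^{-1}$ and $cb^{-1}$ commute, so $ab^{-1}c=cb^{-1}a$. Either way, two different non-backtracking walks of length $3$ have the same ends, contrary to the girth. As $\G$ is connected, $S$ therefore has exactly one element outside $N$. So the vector that is $1$ on $N$ and $-1$ elsewhere has eigenvalue $k-2$.
\end{proof}

Groups of order $15$, $35$, $45$, $51$, or $85$ are abelian, because their Sylow subgroups are normal and have order $p$ or $p^2$. Hence we have the following.

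\begin{cor}\label{no4}
A connected graph without $4$-cycles, with valency at least $3$ and with $15$, $35$, or $45$ vertices, is not a Cayley graph.
\end{cor}

A distance-regular graph has no $4$-cycles if $a_1\leq1$ and $c_2=1$.

\subsection{Traces}

The following congruence goes back to Benson \cite{Benson} and Higman; see \cite{TTvM} for its use in generalized polygons.

\begin{lem}\label{trace}
Let $\G$ be a connected $k$-regular graph with integer eigenvalues, and let $Q$ be the permutation matrix of an automorphism. If $F\in\Z[x]$ and $m$ divides $F(\theta)$ for all eigenvalues $\theta\neq k$, then $\tr QF(A)\equiv F(k)\pmod m$.
\end{lem}

\begin{proof}
Each eigenspace of $A$ is $Q$-invariant and has a rational basis. The trace $\chi_\theta$ of $Q$ on the $\theta$-eigenspace is thus rational and a sum of roots of unity, so it is an integer. Now $\chi_k=1$ and $\tr QF(A)=\sum_\theta F(\theta)\chi_\theta$.
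\end{proof}

\section{Families of distance-regular graphs}\label{sec:fam}

\subsection{Graphs over abelian groups}\label{ab}

The following are Cayley graphs over abelian groups by their usual definitions: cycles, complete graphs, regular complete multipartite graphs, Hamming graphs $H(d,q)$ (including the cubes $Q_d$), folded cubes, Paley graphs $P(q)$, and the Shrikhande graph $\Cay(\Z_4^2,\{\pm(1,0),\pm(0,1),\pm(1,1)\})$. In particular, all distance-regular graphs with valency at most $2$ are Cayley graphs.

\subsection{Symmetric designs and affine planes}\label{dev}

We recall a construction from \cite{MP2,DJ}. Let $D$ be a subset of an abelian group $H$. The incidence graph of the translates of $D$ has vertex set $H\times\{0,1\}$, with $(x,0)\sim(y,1)$ if $x\in D+y$. The translations and the map $(x,i)\mapsto(-x,1-i)$ generate a regular group of automorphisms, so this is a Cayley graph.

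The difference sets
\begin{gather*}
\{1,2,4\},\ \{0,3,5,6\}\subset\Z_7,\qquad \{1,3,4,5,9\}\subset\Z_{11},\\
\{0,1,3,9\}\subset\Z_{13},\qquad \{0,1,4,14,16\}\subset\Z_{21}
\end{gather*}
give the incidence graphs $IG(v,k,\lambda)$ of the five symmetric designs in our tables. The set $\Z_m\setminus\{0\}$ gives $K^*_{m,m}$, which is $K_{m,m}$ minus a perfect matching. Finally, let $H=GF(q)^2$ with the addition $(x,y)+(x',y')=(x+x',y+y'+xx')$, and let $D=GF(q)\times\{0\}$. Then $D+(m,c)$ is the line $Y=mX+c-m^2$. So we obtain the incidence graph $IG(AG(2,q)\setminus pc)$ of the affine plane without its vertical lines.

\subsection{Odd graphs and their doubles}

The vertices of the Odd graph $O_m$ are the $(m-1)$-subsets of a $(2m-1)$-set, and disjoint subsets are adjacent. Its automorphism group is $Sym(2m-1)$ \cite[Cor.~7.8.2]{GR}. Its bipartite double is denoted by $DO_m$. The few cases of the results in \cite{Godsil} and \cite[Prop.~3.1]{DJ} that we need have a direct proof.

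\begin{prop}\label{odd}
For $m=3,4,5$, neither $O_m$ nor $DO_m$ is a Cayley graph.
\end{prop}

\begin{proof}
An involution in $Sym(2m-1)$ has a fixed point and orbits of size at most $2$, so it preserves a subset of each size. It therefore fixes a vertex of $O_m$. This excludes $O_3$ and $O_5$, which have an even number of vertices, and Corollary \ref{no4} excludes $O_4$.

Two subsets $x,y$ in one color class of $DO_m$ are at distance $2|x\setminus y|$. So being disjoint is preserved by the group in Lemma \ref{halves}(i), and this group would act regularly on $O_m$.
\end{proof}

\subsection{Generalized polygons}

A generalized $d$-gon of order $(q,q)$ is a point-line geometry whose incidence graph has valency $q+1$, diameter $d$, and girth $2d$. The edges of this graph are the flags. We assume that $q\geq2$ and write $v$ for the number of points, which is also the number of lines. For $d=4$ and $d=6$ we use the following standard data \cite[\S6.5]{BCN}.
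\[
\begin{array}{c|c|c|c}
d & v & v\text{ for }q=2,3,4 & \text{eigenvalues of the point graph}\\ \hline
4 & (q+1)(q^2+1) & 15,\ 40,\ 85 & q^2+q,\ q-1,\ -q-1\\
6 & (q+1)(q^4+q^2+1) & 63,\ 364,\ 1365 & q^2+q,\ 2q-1,\ -1,\ -q-1
\end{array}
\]
In these two cases the lines are the maximal cliques of the point graph, so its automorphisms are collineations. For $d=6$ the point graph has $c_2=1$.

For a collineation $g$ with permutation matrix $Q$, let $\alpha_i=\tr QA_i$ be the number of points $x$ at distance $i$ from $gx$ in the point graph. Lemma \ref{trace} with $F(x)=x+1$ gives, for $d=4$ and $d=6$,
\begin{equation}\label{benson}
\alpha_0+\alpha_1\equiv1\pmod q.
\end{equation}
Thus $g$ maps some point to itself or to a collinear point. The first consequence of this is due to Swartz \cite{Sw} for quadrangles and to van Dam and Jazaeri \cite[Prop.~3.6]{DJ} for hexagons, and we keep their argument.

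\begin{prop}\label{incidence}
If the incidence graph of a generalized $d$-gon of order $(q,q)$, with $d=4$ or $6$, is a Cayley graph, then $v$ has no prime divisor $p<d$.
\end{prop}

\begin{proof}
Otherwise the group in Lemma \ref{halves}(i) contains an element $g$ of order $p$, which fixes no point and no line. By \eqref{benson}, some line $\ell$ contains both $x$ and $gx$, for some point $x$. The images of $x$ and $\ell$ under the powers of $g$ form a cycle of length $2p<2d$, a contradiction.
\end{proof}

For hexagons this says that $6\mid q$ and $5\nmid q+1$. We next apply \eqref{benson} to central elements. Related uses of Benson's congruence for point-regular groups of quadrangles occur in \cite{Y}.

\begin{prop}\label{center}
A point-transitive group $G$ of collineations of a generalized $d$-gon of order $(q,q)$ is nonabelian if $d=4$, and has trivial center if $d=6$.
\end{prop}

\begin{proof}
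Let $z\neq e$ be central. By transitivity, the distance from $x$ to $zx$ is the same for all points $x$, and by \eqref{benson} it is $1$. If $G$ were abelian, all points would thus be pairwise collinear, which is false.

Now let $d=6$. Choose a point $y\neq z^{-1}x$ that is collinear with $x$ but not on the line through $x$ and $zx$. Then $y$ and $zx$ are at distance $2$ and have the two common neighbors $x$ and $zy$, contrary to $c_2=1$.
\end{proof}

\begin{cor}\label{centercor}
The point graphs $GQ(2,2)$ and $GH(2,2)$ and the graphs $IG(GQ(4,4))$ and $L(IG(GH(2,2)))$ are not Cayley graphs.
\end{cor}

\begin{proof}
By Lemma \ref{halves}, we would have a point-transitive group of order $15$ or $85$ on a quadrangle, or of order $63$ or $189$ on a hexagon. The first two are abelian. In the other two, the Sylow $7$-subgroup $N$ is normal. A Sylow $3$-subgroup $P$ has order at least $9$, whereas $N$ has only six automorphisms. So the centralizer of $N$ in $P$ is a nontrivial normal subgroup of $P$, and it meets the center of $P$ nontrivially. Hence $NP$ has a nontrivial center. All four cases contradict Proposition \ref{center}.
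\end{proof}

Three line graphs remain. For $d=3$, the argument below is the classical one for involutions of projective planes.

\begin{prop}\label{flags}
For $d=3,4,6$, the line graph of the incidence graph of a generalized $d$-gon of order $(3,3)$ is not a Cayley graph.
\end{prop}

\begin{proof}
Suppose otherwise, and let $H$ be as in Lemma \ref{halves}(ii). It has order $2v$ or $4v$. Let $t$ be an involution in the center of a Sylow $2$-subgroup $P$ of $H$. Vertices of the incidence graph at distance less than $d$ are joined by a unique shortest path, and $t$ fixes no flag. So any two vertices fixed by $t$ are at distance $d$. Note also that if $x\neq tx$ are collinear points, then $t$ fixes the line joining them.

If $d=3$, then $t$ fixes at most one point and at most one line. But each of the at least $12$ other points lies on a fixed line, which is absurd.

If $d=4$ or $6$, then the fixed vertices are all points or all lines. By duality we may assume that they are lines, say $f$ of them. These lines are disjoint, and they cover exactly the points that are collinear with their image. Hence
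\[
\alpha_0=0,\qquad \alpha_1=4f\leq v.
\]
The group $P$ permutes the fixed lines of $t$. Since $H$ is transitive on lines, each $P$-orbit of lines has length divisible by the largest power of $2$ that divides $v$. So this power divides $f$.

For $d=4$ we have $v=40$, so $f=0$ or $8$. Both values violate \eqref{benson}.

For $d=6$ we have $v=364$, so $f\leq91$ and $4\mid f$. Moreover $\alpha_2=0$, because $t$ would fix the unique common neighbor of $x$ and $tx$. The point graph has eigenvalues $12,5,-1,-4$ and satisfies $A^2=12I+2A+A_2$, so
\[
(A+I)(A+4I)=16I+7A+A_2 .
\]
Lemma \ref{trace} with $F(x)=(x+1)(x+4)$ and $m=27$ now gives $28f\equiv208\pmod{27}$. Thus $f=19$, $46$, or $73$, and none of these is divisible by $4$.
\end{proof}

\section{Distance-regular graphs with valency $3$}\label{sec:3}

Table \ref{t3} lists the graphs with valency $3$; here and below $n$ is the number of vertices. Four of them do not belong to the above families.

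\begin{table}[ht]
\footnotesize
\begin{tabular}{lrlcl}
\hline
Intersection array & $n$ & Graph & Cayley & Proof\\ \hline
\{3;1\} & 4 & $K_4$ & Yes & \S\ref{ab}\\
\{3,2;1,3\} & 6 & $K_{3,3}$ & Yes & \S\ref{ab}\\
\{3,2,1;1,2,3\} & 8 & $Q_3$ & Yes & \S\ref{ab}\\
\{3,2;1,1\} & 10 & Petersen, $O_3$ & No & Prop.~\ref{odd}\\
\{3,2,2;1,1,3\} & 14 & Heawood, $IG(7,3,1)$ & Yes & \S\ref{dev}\\
\{3,2,2,1;1,1,2,3\} & 18 & Pappus, $IG(AG(2,3)\setminus pc)$ & Yes & \S\ref{dev}\\
\{3,2,2,1,1;1,1,2,2,3\} & 20 & $DO_3$ & No & Prop.~\ref{odd}\\
\{3,2,1,1,1;1,1,1,2,3\} & 20 & Dodecahedron & No & Prop.~\ref{cubic}\\
\{3,2,2,1;1,1,1,2\} & 28 & Coxeter & No & Prop.~\ref{cubic}\\
\{3,2,2,2;1,1,1,3\} & 30 & $IG(GQ(2,2))$ & No & Prop.~\ref{incidence}\\
\{3,2,2,2,2,1,1,1;1,1,1,1,2,2,2,3\} & 90 & Foster & No & Prop.~\ref{cubic}\\
\{3,2,2,2,1,1,1;1,1,1,1,1,1,3\} & 102 & Biggs--Smith & No & Prop.~\ref{cubic}\\
\{3,2,2,2,2,2;1,1,1,1,1,3\} & 126 & $IG(GH(2,2))$ & No & Prop.~\ref{incidence}\\ \hline
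\end{tabular}
\smallskip
\caption{Valency $3$}\label{t3}
\end{table}

\begin{prop}\label{cubic}
The Coxeter graph, the Biggs--Smith graph, the Foster graph, and the dodecahedron are not Cayley graphs.
\end{prop}

\begin{proof}
A group of order $28$ has a normal subgroup of order $7$. As this subgroup has six automorphisms, some involution centralizes it, which gives an abelian subgroup of order $14$. In a regular group of order $102$, the involutions are odd permutations, so the even permutations form a subgroup of order $51$, which is abelian. The Coxeter and Biggs--Smith graphs have girth $7$ and $9$, and their integer eigenvalues are $3,2,-1$ and $3,2,0$, respectively. So Lemma \ref{commute}(ii) excludes both.

As in \cite{DJ}, the Foster graph is excluded by Lemma \ref{halves}(i) and Corollary \ref{no4}, because its halved graphs have $45$ vertices and $a_1=c_2=1$.

The automorphisms of the dodecahedron are the $120$ symmetries of the solid. A subgroup $G$ of order $20$ has a normal subgroup of order $5$, which consists of rotations about one of the six face axes. So $G$ preserves this axis, and it is the full stabilizer of the axis, which has order $120/6$. Thus $G$ contains a reflection in a plane through the axis and a vertex, and it is not regular.
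\end{proof}

This completes Table \ref{t3}.

\begin{thm}\label{thm3}
The distance-regular Cayley graphs with valency $3$ are precisely $K_4$, $K_{3,3}$, $Q_3$, the Heawood graph, and the Pappus graph.
\end{thm}

\section{Distance-regular graphs with valency $4$}\label{sec:4}

In Table \ref{t4}, only the line graph of the Heawood graph needs a further argument (cf.\ \cite[Ex.~5.7]{ADJ}). Its vertices are the flags $(x,D+c)$, where $D=\{1,2,4\}\subset\Z_7$ and $x-c\in D$. The $21$ maps $x\mapsto ax+b$ with $a\in D$ permute these flags regularly.

\begin{table}[ht]
\footnotesize
\begin{tabular}{lrlcl}
\hline
Intersection array & $n$ & Graph & Cayley & Proof\\ \hline
\{4;1\} & 5 & $K_5$ & Yes & \S\ref{ab}\\
\{4,1;1,4\} & 6 & $K_{2,2,2}$ & Yes & \S\ref{ab}\\
\{4,3;1,4\} & 8 & $K_{4,4}$ & Yes & \S\ref{ab}\\
\{4,2;1,2\} & 9 & $P(9)$ & Yes & \S\ref{ab}\\
\{4,3,1;1,3,4\} & 10 & $K^*_{5,5}$ & Yes & \S\ref{dev}\\
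\{4,3,2;1,2,4\} & 14 & $IG(7,4,2)$ & Yes & \S\ref{dev}\\
\{4,2,1;1,1,4\} & 15 & $L(O_3)$ & No & Cor.~\ref{no4}\\
\{4,3,2,1;1,2,3,4\} & 16 & $Q_4$ & Yes & \S\ref{ab}\\
\{4,2,2;1,1,2\} & 21 & $L(IG(7,3,1))$ & Yes & \S\ref{sec:4}\\
\{4,3,3;1,1,4\} & 26 & $IG(13,4,1)$ & Yes & \S\ref{dev}\\
\{4,3,3,1;1,1,3,4\} & 32 & $IG(AG(2,4)\setminus pc)$ & Yes & \S\ref{dev}\\
\{4,3,3;1,1,2\} & 35 & $O_4$ & No & Prop.~\ref{odd}\\
\{4,2,2,2;1,1,1,2\} & 45 & $L(IG(GQ(2,2)))$ & No & Cor.~\ref{no4}\\
\{4,3,3,2,2,1,1;1,1,2,2,3,3,4\} & 70 & $DO_4$ & No & Prop.~\ref{odd}\\
\{4,3,3,3;1,1,1,4\} & 80 & $IG(GQ(3,3))$ & No & Prop.~\ref{incidence}\\
\{4,2,2,2,2,2;1,1,1,1,1,2\} & 189 & $L(IG(GH(2,2)))$ & No & Cor.~\ref{centercor}\\
\{4,3,3,3,3,3;1,1,1,1,1,4\} & 728 & $IG(GH(3,3))$ & No & Prop.~\ref{incidence}\\ \hline
\end{tabular}
\smallskip
\caption{Valency $4$}\label{t4}
\end{table}

\begin{thm}\label{thm4}
The distance-regular Cayley graphs with valency $4$ are precisely $K_5$, $K_{2,2,2}$, $K_{4,4}$, $P(9)$, $K^*_{5,5}$, $IG(7,4,2)$, $Q_4$, the line graph of the Heawood graph, $IG(13,4,1)$, and $IG(AG(2,4)\setminus pc)$.
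\end{thm}

\section{Distance-regular graphs with valency $5$}\label{sec:5}

Table \ref{t5} contains the fifteen arrays considered in \cite{DJ}. Three graphs remain to be discussed.

\begin{table}[ht]
\footnotesize
\begin{tabular}{lrlcl}
\hline
Intersection array & $n$ & Graph & Cayley & Proof\\ \hline
\{5;1\} & 6 & $K_6$ & Yes & \S\ref{ab}\\
\{5,4;1,5\} & 10 & $K_{5,5}$ & Yes & \S\ref{ab}\\
\{5,2,1;1,2,5\} & 12 & Icosahedron & Yes & Prop.~\ref{wells}\\
\{5,4,1;1,4,5\} & 12 & $K^*_{6,6}$ & Yes & \S\ref{dev}\\
\{5,4;1,2\} & 16 & Folded $5$-cube & Yes & \S\ref{ab}\\
\{5,4,3;1,2,5\} & 22 & $IG(11,5,2)$ & Yes & \S\ref{dev}\\
\{5,4,3,2,1;1,2,3,4,5\} & 32 & $Q_5$ & Yes & \S\ref{ab}\\
\{5,4,1,1;1,1,4,5\} & 32 & Armanios--Wells & Yes & Prop.~\ref{wells}\\
\{5,4,2;1,1,4\} & 36 & Sylvester & No & Prop.~\ref{sylvester}\\
\{5,4,4;1,1,5\} & 42 & $IG(21,5,1)$ & Yes & \S\ref{dev}\\
\{5,4,4,1;1,1,4,5\} & 50 & $IG(AG(2,5)\setminus pc)$ & Yes & \S\ref{dev}\\
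\{5,4,4,3;1,1,2,2\} & 126 & $O_5$ & No & Prop.~\ref{odd}\\
\{5,4,4,4;1,1,1,5\} & 170 & $IG(GQ(4,4))$ & No & Cor.~\ref{centercor}\\
\{5,4,4,3,3,2,2,1,1;1,1,2,2,3,3,4,4,5\} & 252 & $DO_5$ & No & Prop.~\ref{odd}\\
\{5,4,4,4,4,4;1,1,1,1,1,5\} & 2730 & $IG(GH(4,4))$ & No & Prop.~\ref{incidence}\\ \hline
\end{tabular}
\smallskip
\caption{Valency $5$}\label{t5}
\end{table}

The groups in the next proof, and the connection set for the second graph, are those of \cite{DJ}.

\begin{prop}\label{wells}
The icosahedron and the Armanios--Wells graph are Cayley graphs.
\end{prop}

\begin{proof}
The rotation group $Alt(5)$ of the icosahedron has vertex stabilizers of order $5$. Its subgroup $Alt(4)$, of order $12$, meets them trivially and so acts regularly.

Next, let $g_1,\dots,g_4$ be the generators of the real Clifford algebra with $g_i^2=1$ and $g_ig_j=-g_jg_i$ for $i\neq j$, and put $g_5=g_1g_2g_3g_4$. The same relations then hold for all five $g_i$, and the product of any three of them is, up to sign, the product of the other two. They generate a group $G$ of order $32$, which is partitioned into
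\[
\{1\},\qquad S=\{g_1,\dots,g_5\},\qquad T=\{g_ig_j: i\neq j\},\qquad -S,\qquad\{-1\}.
\]
In $\Cay(G,S)$, the vertex $\pm g_i$ is adjacent to $\pm1$ and to four vertices of $T$. The vertex $g_ig_j$ is adjacent to $g_j$, to $-g_i$, and to three vertices of $T$. So the graph is distance-regular with array $\{5,4,1,1;1,1,4,5\}$.
\end{proof}

The Sylvester graph has girth $5$ and eigenvalues $5,2,-1,-3$. The matrix $A_3=J+4I-A-A^2$ thus has eigenvalues $10,4,-2$, and the distance-$3$ graph is strongly regular with parameters $(36,10,4,2)$. By Shrikhande's theorem \cite{Sh}, the only such graph is $H(2,6)$. This gives the known arrangement of the vertices in a $6\times6$ grid, in which two vertices are at distance $3$ exactly when they share a row or a column. The five neighbors of a vertex must then lie one in each of the other rows, and one in each of the other columns.

\begin{prop}\label{sylvester}
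The Sylvester graph is not a Cayley graph.
\end{prop}

\begin{proof}
We claim that an involution $t$ without fixed vertices fixes at least four rows and no column, or at least four columns and no row. A row and a column meet in one vertex, so $t$ can neither interchange them nor fix both. By symmetry, say that $t$ fixes no column. Let $x$ lie in a row $R\neq tR$. Then $x$ and $tx$ are not at distance $3$. They are not at distance $2$ either, because $t$ would fix their unique common neighbor. So $x\sim tx$. If $t$ moved a row other than $R$ and $tR$, then $x$ would have a neighbor $y$ in that row, and $x,y,ty,tx$ would be a $4$-cycle. This proves the claim.

A regular group has a subgroup $P$ of order $4$. Take an involution $t\in P$, say one that fixes at least four rows and no column. As $P$ commutes with $t$, it maps columns to columns. Since $4\nmid6$, some involution $u\in P$ fixes a column, and hence $u$ fixes at least four columns and no row. Now the involution $tu$ moves every row fixed by $t$ and every column fixed by $u$. This contradicts the claim.
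\end{proof}

\begin{thm}\label{thm5}
The distance-regular Cayley graphs with an intersection array from Table \ref{t5} are precisely $K_6$, $K_{5,5}$, the icosahedron, $K^*_{6,6}$, the folded $5$-cube, $IG(11,5,2)$, $Q_5$, the Armanios--Wells graph, $IG(21,5,1)$, and $IG(AG(2,5)\setminus pc)$.
\end{thm}

\section{Distance-regular graphs with girth $3$ and valency $6$ or $7$}\label{sec:67}

These graphs are listed in Table \ref{t67}. A graph and its complement have the same automorphisms, so the triangular graph $T(5)=\overline{O_3}$ is covered by Proposition \ref{odd}. This leaves the Klein graph. The group $Sym(4)$ was found in \cite{DJ}. We obtain it from a standard model of the graph (cf.\ \cite[\S12.5]{BCN}).

\begin{table}[ht]
\footnotesize
\begin{tabular}{lrlcl}
\hline
Intersection array & $n$ & Graph & Cayley & Proof\\ \hline
\{6;1\} & 7 & $K_7$ & Yes & \S\ref{ab}\\
\{6,1;1,6\} & 8 & $K_{2,2,2,2}$ & Yes & \S\ref{ab}\\
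\{6,2;1,6\} & 9 & $K_{3,3,3}$ & Yes & \S\ref{ab}\\
\{6,2;1,4\} & 10 & $T(5)$ & No & Prop.~\ref{odd}\\
\{6,3;1,3\} & 13 & $P(13)$ & Yes & \S\ref{ab}\\
\{6,4;1,3\} & 15 & $GQ(2,2)$ & No & Cor.~\ref{centercor}\\
\{6,3;1,2\} & 16 & $H(2,4)$, Shrikhande & Yes & \S\ref{ab}\\
\{6,4,2;1,2,3\} & 27 & $H(3,3)$ & Yes & \S\ref{ab}\\
\{6,4,2,1;1,1,4,6\} & 45 & Halved Foster & No & Cor.~\ref{no4}\\
\{6,3,3;1,1,2\} & 52 & $L(IG(13,4,1))$ & No & Prop.~\ref{flags}\\
\{6,4,4;1,1,3\} & 63 & $GH(2,2)$ & No & Cor.~\ref{centercor}\\
\{6,3,3,3;1,1,1,2\} & 160 & $L(IG(GQ(3,3)))$ & No & Prop.~\ref{flags}\\
\{6,3,3,3,3,3;1,1,1,1,1,2\} & 1456 & $L(IG(GH(3,3)))$ & No & Prop.~\ref{flags}\\
\{7;1\} & 8 & $K_8$ & Yes & \S\ref{ab}\\
\{7,4,1;1,2,7\} & 24 & Klein & Yes & Prop.~\ref{klein}\\ \hline
\end{tabular}
\smallskip
\caption{Girth $3$ and valency $6$ or $7$}\label{t67}
\end{table}

\begin{prop}\label{klein}
The Klein graph is a Cayley graph.
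\end{prop}

\begin{proof}
Take as vertices the $24$ pairs $\pm x$ of nonzero vectors in $GF(7)^2$, and join $\pm x$ to $\pm y$ if $\det(x,y)=\pm1$. The valency is $7$. If $x$ and $y$ are independent, then $\pm x$ and $\pm y$ have exactly two common neighbors, and $\pm y$ is adjacent to exactly one of $\pm x,\pm2x,\pm3x$. These last three vertices are pairwise at distance $3$. So the array is $\{7,4,1;1,2,7\}$. The group $PSL(2,7)$ acts transitively, with stabilizers of order $7$. Its subgroup $Sym(4)$, of order $24$, meets them trivially and so acts regularly.
\end{proof}

\begin{thm}\label{thm67}
The distance-regular Cayley graphs with girth $3$ and valency $6$ or $7$ are precisely $K_7$, $K_8$, $K_{2,2,2,2}$, $K_{3,3,3}$, $P(13)$, $H(2,4)$, the Shrikhande graph, $H(3,3)$, and the Klein graph.
\end{thm}

\end{document}
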